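\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\dia}{dia}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathrm{TT}}
\newcommand{\Car}{\mathrm{Car}}
\newcommand{\ppar}[1]{\par\addvspace{\medskipamount}\noindent{\bfseries #1.}\enspace\ignorespaces}

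\begin{document}

\title{Carousel-Maximality of Cycle Counts in Tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $c(\ell)$ be the limit, as $n\to\infty$, of the largest number of directed $\ell$-cycles in an $n$-vertex tournament divided by the expected number in a random tournament. We prove that
\[
c(\ell)=1+2\sum_{k\ge1}\left(\frac{2}{(2k-1)\pi}\right)^{\ell}
\]
for every $\ell$ divisible by four, and we characterize the asymptotically extremal tournaments. This confirms a conjecture of Grzesik, Kr\'al', Lov\'asz and Volec, previously known for $\ell=4$ and $\ell=8$. Since they showed that $c(\ell)=1$ for all other $\ell$, the constant is now determined for every length.

The result follows from an exact spectral inequality: for every real $p>2$, the transitive tournament maximizes the Schatten $p$-norm of the skew-adjacency matrix, uniquely up to switching. For $2<p<4$ we use a Mellin representation and a determinant comparison. For $p\ge4$ we show that a stop-loss comparison between vectors survives multiplication by a skew-adjacency matrix. A rank-one estimate then carries the bound over to the adjacency matrix.
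\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background and main result}

Let $T$ be a tournament on $\{1,\ldots,n\}$, with $n\ge2$. Its adjacency matrix $A$ has $A_{ij}=1$ if $i\to j$ and $A_{ij}=0$ otherwise, and its \emph{skew-adjacency matrix} is $B=A-A^\top$. We write $C_\ell(T)$ for the number of directed cycles of length $\ell$ in $T$. A uniformly random tournament contains $(1+o(1))n^\ell/(\ell2^\ell)$ such cycles on average, so it is natural to set
\[
c(\ell):=\lim_{n\to\infty}\frac{\ell\,2^\ell}{n^\ell}\max_{|V(T)|=n}C_\ell(T).
\]
Two tournaments will serve for comparison. The \emph{transitive tournament} $\TT_n$ has $i\to j$ whenever $i<j$. For odd $n$, the \emph{carousel} $\Car_n$ has vertex set $\ZZ/n\ZZ$, and $i\to j$ whenever $j-i\in\{1,\ldots,(n-1)/2\}$.

The problem of maximizing $C_\ell$ goes back to Kendall and Babington Smith~\cite{KBS} and Szele~\cite{Szele}, whose results give $c(3)=1$. Colombo~\cite{Colombo} and Beineke and Harary~\cite{BH} showed that $c(4)=4/3$, and Komarov and Mackey~\cite{KM} that $c(5)=1$. Savchenko~\cite{Savchenko} studied short cycles in regular tournaments. Bartley and Day conjectured that $c(\ell)=1$ exactly when $4\nmid\ell$, and this was proved by Grzesik, Kr\'al', Lov\'asz and Volec~\cite{GKLV}. For the remaining lengths, the latter authors conjectured that carousels are asymptotically optimal.

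\begin{conjecture}[\cite{GKLV}]\label{conj}
If $\ell$ is divisible by four, then
\begin{equation}\label{eq:cl}
c(\ell)=1+2\sum_{k=1}^\infty\left(\frac{2}{(2k-1)\pi}\right)^{\ell}.
\end{equation}
\end{conjecture}

They verified the case $\ell=8$, where $c(8)=332/315$, and described the extremal sequences for $\ell\in\{4,8\}$. For general $\ell$ divisible by four they obtained
\[
1+2\left(\frac2\pi\right)^\ell\le c(\ell)\le1+\left(\frac2\pi+o(1)\right)^\ell\qquad(\ell\to\infty).
\]
We know of no $\ell\ge12$ for which \eqref{eq:cl} has been established.

We prove the conjecture in full. A \emph{diamond} is a four-vertex tournament consisting of a directed triangle and a vertex that either dominates all of the triangle or is dominated by all of it. Let $\dia(T)$ count the four-sets of vertices that induce a diamond in $T$, and let $d^\pm(v)$ be the out- and in-degree of $v$.

\begin{theorem}\label{thm:cycles}
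Let $\ell\ge4$ be divisible by four. Then \eqref{eq:cl} holds. Moreover, a sequence of $n$-vertex tournaments $T_n$, with $n\to\infty$, satisfies $C_\ell(T_n)=(c(\ell)+o(1))n^\ell/(\ell2^\ell)$ if and only if
\begin{equation}\label{eq:quasi}
\sum_v\bigl(d^+(v)-d^-(v)\bigr)^2=o(n^3)
\qquad\text{and}\qquad
\dia(T_n)=o(n^4).
\end{equation}
\end{theorem}

Thus $c(\ell)-1$ is the coefficient of $z^{\ell-1}$ in $\tan z$; for example, $c(12)=157307/155925$. Condition \eqref{eq:quasi} does not involve $\ell$. It describes the quasi-carousel sequences studied by Coregliano~\cite{Coregliano}.

Theorem~\ref{thm:cycles} is a consequence of two inequalities that are sharp at finite order and hold for real exponents. Let $\mu_1(T),\ldots,\mu_n(T)$ be the eigenvalues of $B^\top B$, and define the \emph{skew $p$-energy}
\[
\cE_p(T):=\sum_{i=1}^n\mu_i(T)^{p/2}=\norm{B}_{S_p}^p,
\]
where $\norm{\cdot}_{S_p}$ is the Schatten $p$-norm. Two tournaments are \emph{switching equivalent} if their skew-adjacency matrices are conjugate by a signed permutation matrix. Pick's inequality says that $\TT_n$ maximizes the operator norm of $B$ (see~\cite{GKS}), and Ito~\cite{Ito} showed that it minimizes $\cE_1$.

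\begin{theorem}\label{thm:energy}
For every tournament $T$ on $n$ vertices and every real $p>2$,
\[
\cE_p(T)\le\cE_p(\TT_n)=\sum_{k=1}^n\left|\cot\frac{(2k-1)\pi}{2n}\right|^p.
\]
Equality holds if and only if $T$ is switching equivalent to $\TT_n$.
\end{theorem}

\begin{theorem}\label{thm:adjacency}
Let $T$ be a tournament on $n$ vertices, and let $\lambda_1,\ldots,\lambda_n$ be the complex eigenvalues of $2A+I$. For every real $p\ge4$,
\[
\sum_{i=1}^n|\lambda_i|^p\le n^p+\cE_p(\TT_n).
\]
Equality holds if and only if $n$ is odd and $T\cong\Car_n$.
\end{theorem}

Our treatment of non-even exponents draws on the proof by Liu and Tang~\cite{LT} that the path minimizes the $p$-energy among connected graphs. They avoid comparing powers one at a time. Instead they compare resolvent kernels and stop-loss quantities, which behave well under a local operation, and they recover the powers by integration. We take from their paper the integration of resolvent kernels, the split at $p=4$, the Mellin argument for $2<p<4$, and the use of $p=4$ to decide equality. We also use a stop-loss comparison, but ours applies to the coordinates of the vectors $B^ke_v$ rather than to the eigenvalues.

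\subsection{Proof outline}

Let $J$ be the all-ones matrix, so that $2A+I=J+B$. As in~\cite{GKLV}, counting $\ell$-cycles amounts to estimating $\tr(J+B)^\ell$. We first compare $B$ with the skew-adjacency matrix $B_*$ of $\TT_n$, and then put $J$ back.

\ppar{The case $2<p<4$}
The coefficients of $\det(I+zB)$ are sums of squared Pfaffians. These Pfaffians are odd integers, and for $\TT_n$ they all equal $\pm1$. Hence $\TT_n$ minimizes the determinant, and a Mellin representation turns this into the inequality for $\cE_p$.

\ppar{The case $p\ge4$}
For $f\in\RR^n$ and $t\ge0$ put $\mathsf S_t(f)=\sum_i(|f_i|-t)_+$. Write $f\preceq g$ if $\mathsf S_t(f)\le\mathsf S_t(g)$ for all $t\ge0$. The central step is the implication
\[
f\preceq g\quad\Longrightarrow\quad Bf\preceq B_*g,
\]
valid whenever $g$ is symmetric and unimodal in a suitable cyclic sense. The vector $B_*g$ is again of this kind, so the implication can be iterated. Starting from a coordinate vector, we obtain the inequality for even $p$. A variational formula extends the comparison to the kernels $\mu^j/(1+x\mu)$ with $j\ge3$. These give the other real exponents, as well as the stability needed for \eqref{eq:quasi}.

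\ppar{The rank-one update}
Let $\rho$ be the Perron root of $J+B$. The remaining eigenvalues belong to the compression of $J+B$ to the orthogonal complement of the Perron vector. On that subspace $J$ has norm exactly $n-\rho$. So the Schatten norm of the compression exceeds that of $B$ by at most the amount that the Perron root has lost, and convexity finishes the estimate.

\subsection{Scope of the paper}

Theorem~\ref{thm:cycles} is asymptotic in $n$, as is Conjecture~\ref{conj}. We do not determine the exact maximum of $C_\ell(T)$ at a given order, since the passage from closed walks to cycles has an error of order $n^{\ell-1}$. Lengths not divisible by four are settled in~\cite{GKLV} and are not revisited.

\subsection{Paper organization}

Section~\ref{sec:prelim} fixes notation and collects basic facts. Section~\ref{sec:det} treats $2<p\le4$. Section~\ref{sec:stoploss} proves the stop-loss and resolvent comparisons, and Section~\ref{sec:rankone} proves the rank-one estimate. The three theorems are deduced in Section~\ref{sec:completion}.

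\section{Preliminaries}\label{sec:prelim}

We write $\norm{f}$ for the Euclidean norm, $\one$ for the all-ones vector, $e_v$ for a coordinate vector, and $a_+=\max\{a,0\}$.

\subsection{Spectral notation and reduction to traces}

Put $\mu_i=\mu_i(T)$, $\mu_i^*=\mu_i(\TT_n)$ and $Q=B_*^\top B_*=-B_*^2$. For integers $j\ge1$ and $x\ge0$ define
\[
\Delta_j:=\sum_i(\mu_i^*)^j-\sum_i\mu_i^j,
\qquad
D_j(x):=\sum_i\frac{(\mu_i^*)^j}{1+x\mu_i^*}-\sum_i\frac{\mu_i^j}{1+x\mu_i}.
\]
Every tournament has $\sum_i\mu_i=n(n-1)$, so $\Delta_1=0$. Directly from the definitions,
\begin{equation}\label{eq:recursion}
D_j(x)+xD_{j+1}(x)=\Delta_j.
\end{equation}

The trace of $A^k$ counts closed walks of length $k$. It is at most $n^k$ for $k\ge1$, and only $O_\ell(n^{\ell-1})$ closed walks of length $\ell$ repeat a vertex. Expanding $(2A+I)^\ell$ therefore gives
\begin{equation}\label{eq:trace}
\tr(J+B)^\ell=\ell\,2^\ell C_\ell(T)+O_\ell(n^{\ell-1})\qquad(\ell\ge3).
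\end{equation}

\subsection{The transitive tournament as a convolution}

We identify $\RR^n$ with the space of sequences $f:\ZZ\to\RR$ such that $f(i+n)=-f(i)$. The shift $(Nf)(i)=f(i+1)$ is then a signed permutation matrix, with characteristic polynomial $z^n+1$. In this model
\begin{equation}\label{eq:conv}
(B_*f)(i)=\sum_{j=1}^{n-1}f(i+j),
\qquad
(I-N)B_*=I+N.
\end{equation}
Consequently the eigenvalues of $B_*$ are $\sqrt{-1}\,\cot\frac{(2k-1)\pi}{2n}$ for $1\le k\le n$. This gives the formula for $\cE_p(\TT_n)$ in Theorem~\ref{thm:energy}. Since $\cot\theta\le1/\theta$ on $(0,\pi/2]$, dominated convergence yields
\begin{equation}\label{eq:limit}
\lim_{n\to\infty}\frac{\cE_p(\TT_n)}{n^p}=2\sum_{k=1}^\infty\left(\frac2{(2k-1)\pi}\right)^p\qquad(p>1).
\end{equation}
For even $n$ we also get $\det B_*=\det(I+N)/\det(I-N)=1$.

Let $P=\frac14(I+N^{-1})(I+N)$. Then $I-P=\frac14(I-N^{-1})(I-N)$ is positive definite, so the spectrum of $P$ lies in $[0,1)$. By \eqref{eq:conv} we have $(I-P)Q=P$, and hence
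\begin{equation}\label{eq:QP}
Q(I+xQ)^{-1}=P\bigl(I-(1-x)P\bigr)^{-1}\qquad(x\ge0).
\end{equation}

For a set $L$ of at most $n$ consecutive integers, let $\chi_L\in\RR^n$ be the antiperiodic extension of the indicator of $L$. Put $\delta_s=\chi_{\{s\}}$ and $\delta=\delta_0$. The matrix $Q$ commutes with $N$, so for every real function $\varphi$ on its spectrum,
\begin{equation}\label{eq:diagonal}
\tr\varphi(Q)=n\ip{\delta}{\varphi(Q)\delta}.
\end{equation}

\subsection{Switching and diamonds}

The next two lemmas are well known (see, for instance,~\cite{BC}), and we include the short proofs. We write $B_S$ for the principal submatrix indexed by $S$.

\begin{lemma}\label{lem:diamonds}
If $|S|=4$, then $\Pf(B_S)^2=9$ when $S$ induces a diamond, and $\Pf(B_S)^2=1$ otherwise. If $T$ is switching equivalent to $\TT_n$, then $\dia(T)=0$. If it is not, then $\dia(T)\ge n/4$.
\end{lemma}

\begin{proof}
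Evaluating $B_{12}B_{34}-B_{13}B_{24}+B_{14}B_{23}$ on the four isomorphism types of four-vertex tournaments gives the first claim. It follows that the sets inducing diamonds are unchanged when $B$ is conjugated by a diagonal sign matrix. As $\TT_n$ has no diamond, this proves the second claim.

Suppose that some vertex $v$ lies in no diamond. Conjugate by signs so that $v$ dominates every other vertex. Then $T-v$ has no directed triangle, so the resulting tournament is transitive. Thus, if $T$ is not switching equivalent to $\TT_n$, every vertex lies in a diamond, and $\dia(T)\ge n/4$.
\end{proof}

\begin{lemma}\label{lem:carousel}
A tournament satisfies $B\one=0$ and is switching equivalent to $\TT_n$ if and only if $n$ is odd and $T\cong\Car_n$.
\end{lemma}

\begin{proof}
Up to relabelling, the tournaments switching equivalent to $\TT_n$ have $B_{ij}=s_is_j(B_*)_{ij}$ with $s\in\{\pm1\}^n$. The condition $B\one=0$ means $B_*s=0$. By \eqref{eq:conv}, this is equivalent to $Ns=-s$, which holds exactly when $n$ is odd and $s$ alternates in sign. In that case $i\to j$ if and only if $j-i\in\{2,4,\ldots,n-1\}$ modulo $n$. Dividing the labels by $2$ in $\ZZ/n\ZZ$ gives $\Car_n$.
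\end{proof}

\subsection{The stop-loss order}

For $f\in\RR^n$, $t\ge0$ and $0\le a\le n$, put
\[
\mathsf S_t(f):=\sum_{i=1}^n(|f_i|-t)_+,
\qquad
\mathsf K_a(f):=\max_{|U|=a}\sum_{i\in U}|f_i|.
\]
Each $\mathsf K_a$ is a seminorm, invariant under signed permutations. Let $\mathcal P$ be the convex hull of the signed permutation matrices. The following facts about weak majorization are classical~\cite{MOA}.

\begin{lemma}\label{lem:order}
For $f,g\in\RR^n$ the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\mathsf S_t(f)\le\mathsf S_t(g)$ for all $t\ge0$.
\item $\mathsf K_a(f)\le\mathsf K_a(g)$ for all $a$.
\item $f=Gg$ for some $G\in\mathcal P$.
\end{enumerate}
When they hold we write $f\preceq g$, and then $\norm f\le\norm g$.
\end{lemma}

\begin{proof}
The identities $\mathsf S_t(f)=\max_a(\mathsf K_a(f)-at)$ and $\mathsf K_a(f)=\min_{t\ge0}(\mathsf S_t(f)+at)$ show that (i) and (ii) are equivalent. Convexity of $\mathsf K_a$ shows that (iii) implies (ii).

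Assume (ii), and let $u^\downarrow$ denote the decreasing rearrangement of the absolute values of a vector $u$. Summation by parts gives
\[
\ip uf\le\ip{u^\downarrow}{f^\downarrow}\le\ip{u^\downarrow}{g^\downarrow}=\max_{G\in\mathcal P}\ip u{Gg}.
\]
So no hyperplane separates $f$ from the polytope $\mathcal Pg$, which proves (iii). Finally, $\norm f^2=2\int_0^\infty\mathsf S_t(f)\,dt$.
\end{proof}

\section{The determinant comparison for \texorpdfstring{$2<p\le4$}{2<p<=4}}\label{sec:det}

\begin{lemma}\label{lem:det}
For every $x>0$,
\[
\prod_i(1+x\mu_i)\ge\prod_i(1+x\mu_i^*),
\]
with strict inequality if $\dia(T)>0$. Furthermore,
\begin{equation}\label{eq:delta2}
\Delta_2=32\dia(T).
\end{equation}
\end{lemma}

\begin{proof}
Let $m_k(T)=\sum_{|S|=2k}\Pf(B_S)^2$, with $m_0=1$. Expanding in principal minors gives $\det(I+zB)=\sum_km_k(T)z^{2k}$. Multiplying by $\det(I+zB^\top)$, which has the same value, we get
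\[
\prod_i(1+x\mu_i)=\Bigl(\sum_km_k(T)x^k\Bigr)^2.
\]
A Pfaffian of order $2k$ is here a sum of $(2k-1)!!$ signs, so it is odd. Hence $m_k(T)\ge\binom n{2k}$. Equality holds for $\TT_n$, because every transitive tournament of even order has determinant $1$. By Lemma~\ref{lem:diamonds},
\[
m_1(T)=\binom n2,\qquad m_2(T)=\binom n4+8\dia(T).
\]
This proves the first assertion. Taking logarithms and comparing the coefficients of $x^2$ gives $\sum_i\mu_i^2=2m_1^2-4m_2$, and \eqref{eq:delta2} follows.
\end{proof}

\begin{proposition}\label{prop:low}
If $2<p\le4$, then $\cE_p(T)\le\cE_p(\TT_n)$, with strict inequality if $\dia(T)>0$.
\end{proposition}

\begin{proof}
The case $p=4$ is \eqref{eq:delta2}. Otherwise let $\alpha=p/2\in(1,2)$. We use the Mellin identity of \cite[Lemma~3.1]{LT}: there is $c_\alpha>0$ such that
\[
\mu^\alpha=c_\alpha\int_0^\infty\bigl(x\mu-\log(1+x\mu)\bigr)x^{-\alpha-1}\,dx\qquad(\mu\ge0).
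\]
The linear terms cancel because $\Delta_1=0$, so
\[
\cE_p(\TT_n)-\cE_p(T)=c_\alpha\int_0^\infty\log\frac{\prod_i(1+x\mu_i)}{\prod_i(1+x\mu_i^*)}\,x^{-\alpha-1}\,dx.
\]
Now apply Lemma~\ref{lem:det}.
\end{proof}

\section{The stop-loss framework for \texorpdfstring{$p\ge4$}{p>=4}}\label{sec:stoploss}

This section proves the following comparison.

\begin{theorem}\label{thm:resolvent}
For every tournament $T$ we have $\Delta_j\ge0$ for all $j\ge1$, and
\[
D_j(x)\ge0\qquad(j\ge3,\ x\ge0).
\]
\end{theorem}

\subsection{Unimodal cones}

\begin{definition}
For $c\in\frac12\ZZ$, let $\cK_c$ be the closed convex cone of antiperiodic sequences $f$ that satisfy $f(2c-i)=f(i)$ for all $i$ and are non-increasing on $\ZZ\cap[c,c+n]$.
\end{definition}

A member of $\cK_c$ is symmetric about $c$ and antisymmetric about $c\pm n/2$. Thus, on the integers of $[c-n/2,c+n/2]$, it is non-negative and non-increasing in $|i-c|$, and it vanishes at $c\pm n/2$ if these points are integers. We have $\delta\in\cK_0$ and $\cK_{c-n}=-\cK_c$.

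\begin{lemma}\label{lem:cones}
Let $c\in\frac12\ZZ$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every $f\in\cK_c$ is a non-negative combination of vectors $\chi_L\in\cK_c$, where $L$ is an interval of at most $n$ integers centred at $c$.
\item Each $\mathsf K_a$ is additive on $\cK_c$.
\item $B_*\cK_c\subseteq\cK_{c-n/2}$ and $P\cK_c\subseteq\cK_c$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), decompose $f$ into its level sets on $(c-n/2,c+n/2)$. For (ii), note that $\mathsf K_a(f)$ is the sum of $f$ over the $a$ integers nearest to $c$, with ties broken to the left. This set does not depend on $f\in\cK_c$.

For (iii), let $f\in\cK_c$ and $g=B_*f$. By \eqref{eq:conv}, $g(i)$ is the sum of $f(j)$ over $|j-i-n/2|<n/2$. Hence $g$ is symmetric about $c-n/2$. Also
\[
g(i)-g(i+1)=f(i)+f(i+1)\ge0
\]
whenever $i$ and $i+1$ lie in $[c-n/2,c+n/2]$. So $g\in\cK_{c-n/2}$.

Next let $h=(I+N)f$. It is symmetric about $c-\frac12$, and $h(i)-h(i+1)=f(i)-f(i+2)$. By its symmetry about $c$ and $c+n$, the sequence $f$ is non-increasing on the integers of $[c-\frac12,c+n+\frac12]$. Therefore $h\in\cK_{c-1/2}$. Since $N^{-1}\cK_c=\cK_{c+1}$ and $P=\frac14N^{-1}(I+N)^2$, the cone $\cK_c$ is invariant under $P$.
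\end{proof}

\subsection{Propagation of the stop-loss order}

We begin with vectors whose nonzero entries are signs. This is the only place in the present subsection where skew-symmetry is used.

\begin{lemma}\label{lem:indicator}
Let $f\in\{0,\pm1\}^n$ have exactly $b$ nonzero entries, and let $L$ be an interval of $b$ integers. Then $Bf\preceq B_*\chi_L$.
\end{lemma}

\begin{proof}
Fix $a$ and put $w=(a+b-n)_+$. We show that
\begin{equation}\label{eq:ab}
\mathsf K_a(Bf)\le ab-\left\lceil w^2/2\right\rceil=\mathsf K_a(B_*\chi_L).
\end{equation}

Choose $u\in\{0,\pm1\}^n$ with $a$ nonzero entries such that $\mathsf K_a(Bf)=\sum_{i,j}u_iB_{ij}f_j$. Let $W$ be the intersection of the supports of $u$ and $f$, and put $m=|W|$, so that $m\ge w$. The pairs $(i,j)\notin W\times W$ contribute at most $ab-m^2$. The pairs in $W\times W$ contribute
\[
\sum_{\substack{i,j\in W\\ i<j}}B_{ij}(u_if_j-u_jf_i)
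=\sum_{\substack{i,j\in W\\ i<j}}B_{ij}f_if_j\,(u_if_i-u_jf_j).
\]
A term of the last sum vanishes unless the signs $u_if_i$ and $u_jf_j$ differ, and this happens for at most $\lfloor m^2/4\rfloor$ pairs. The sum is therefore at most $2\lfloor m^2/4\rfloor=\lfloor m^2/2\rfloor$. Altogether $\mathsf K_a(Bf)\le ab-\lceil m^2/2\rceil$, which gives the inequality in \eqref{eq:ab}.

For the equality we may take $L=\{1,\ldots,b\}$, because $B_*$ commutes with $N$. The $i$th coordinate of $B_*\chi_L$ is $b+1-2i$ for $1\le i\le b$, and $-b$ for $b<i\le n$. In decreasing order, the absolute values consist of $n-b$ copies of $b$, followed by the $b$ numbers $b-1,b-1,b-3,b-3,\ldots$. The first $w$ terms of $1,1,3,3,5,5,\ldots$ add up to $\lceil w^2/2\rceil$, and \eqref{eq:ab} follows.
\end{proof}

\begin{theorem}\label{thm:propagation}
If $g\in\cK_c$ and $f\preceq g$, then $Bf\preceq B_*g$.
\end{theorem}

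\begin{proof}
Fix $a$. The function $f\mapsto\mathsf K_a(Bf)$ is convex, so by Lemma~\ref{lem:order} we may assume that $f=Gg$ with $G$ a signed permutation matrix. Write $g=\sum_L\gamma_L\chi_L$ with $\gamma_L\ge0$, as in Lemma~\ref{lem:cones}(i). By Lemma~\ref{lem:indicator},
\[
\mathsf K_a(Bf)\le\sum_L\gamma_L\mathsf K_a(BG\chi_L)\le\sum_L\gamma_L\mathsf K_a(B_*\chi_L).
\]
All the vectors $B_*\chi_L$ lie in $\cK_{c-n/2}$, on which $\mathsf K_a$ is additive. Hence the last sum equals $\mathsf K_a(B_*g)$.
\end{proof}

\begin{corollary}\label{cor:even}
For every vertex $v$ and every $k\ge0$,
\[
B^ke_v\preceq B_*^k\delta\in\cK_{-kn/2}.
\]
In particular, $\Delta_k\ge0$ for every $k\ge1$.
\end{corollary}

\begin{proof}
We have $e_v\preceq\delta\in\cK_0$. Induction on $k$, using Theorem~\ref{thm:propagation} and Lemma~\ref{lem:cones}(iii), gives the first assertion. By Lemma~\ref{lem:order} and \eqref{eq:diagonal},
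\[
\sum_i\mu_i^k=\sum_v\norm{B^ke_v}^2\le n\norm{B_*^k\delta}^2=\tr Q^k.\qedhere
\]
\end{proof}

\subsection{The resolvent comparison}

To pass from powers to resolvents, we need the resolvent of $Q$ to keep the vectors $B_*^k\delta$ in their cones.

\begin{lemma}\label{lem:resolvent-cone}
Let $k\ge2$ and $x>0$, and suppose that $x\le1$ or $k\ge4$. Then
\[
(I+xQ)^{-1}B_*^k\delta\in\cK_{-kn/2}.
\]
\end{lemma}

\begin{proof}
Put $R=Q(I+xQ)^{-1}$. If $x\le1$, then \eqref{eq:QP} gives $R=\sum_{r\ge0}(1-x)^rP^{r+1}$, so $R\delta\in\cK_0$ by Lemma~\ref{lem:cones}(iii). The vector in question is $-B_*^{k-2}R\delta$, which lies in $-\cK_{-(k-2)n/2}=\cK_{-kn/2}$.

Now let $x\ge1$ and $k\ge4$. The vector in question is $x^{-1}B_*^{k-4}(Q\delta-R\delta)$. Since $\cK_{c-2n}=\cK_c$, it suffices to prove that $Q\delta-R\delta\in\cK_0$. Both $Q$ and $R$ are functions of $P$, and $P$ commutes with the reflection $i\mapsto-i$. So $Q\delta$ and $r:=R\delta$ are symmetric about $0$.

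Taking inner products of columns of $B_*$, we find $(Q\delta)(0)=n-1$ and $(Q\delta)(s)=n-2s$ for $1\le s\le n-1$. Hence, along $0,1,\ldots,n$, the sequence $Q\delta$ drops by $1$ in the first and last steps and by $2$ in every other step.

The spectrum of $R$ lies in $[0,1]$. Therefore $|r(s)|\le1$ for all $s$, and $r$ drops by at most $2$ in any step. Since $R$ is symmetric and commutes with $N$,
\[
r(n-1)-r(n)=r(0)-r(1)=\tfrac12\ip{\delta_0-\delta_1}{R(\delta_0-\delta_1)}\le1.
\]
Thus $Q\delta-r$ is non-increasing on $\{0,\ldots,n\}$.
\end{proof}

The next proof uses the variational formula
\begin{equation}\label{eq:variational}
x\ip f{Y^\top Y(I+xY^\top Y)^{-1}f}=\min_{h\in\RR^n}\bigl(\norm{f-h}^2+x\norm{Yh}^2\bigr),
\end{equation}
valid for every real $n\times n$ matrix $Y$ and every $x>0$. The minimum is attained at $h=(I+xY^\top Y)^{-1}f$. The right-hand side is the quadratic $K$-functional of real interpolation theory, and we bound it in the usual way, by transporting an optimal decomposition.

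\begin{proof}[Proof of Theorem~\ref{thm:resolvent}]
Corollary~\ref{cor:even} gives $D_j(0)=\Delta_j\ge0$. Let $x>0$ and $j=k+1\ge3$.

Suppose first that $x\le1$ or $k\ge4$. Put $g=B_*^k\delta$ and $h=(I+xQ)^{-1}g$, and fix a vertex $v$. By Corollary~\ref{cor:even} and Lemma~\ref{lem:order}, the vector $f=B^ke_v$ equals $Gg$ for some $G\in\mathcal P$. Then $\norm{f-Gh}\le\norm{g-h}$. Moreover $Gh\preceq h$, and $h\in\cK_{-kn/2}$ by Lemma~\ref{lem:resolvent-cone}. So Theorem~\ref{thm:propagation} gives $\norm{BGh}\le\norm{B_*h}$. Using $Gh$ as a test vector in \eqref{eq:variational}, we obtain
\[
x\ip f{B^\top B(I+xB^\top B)^{-1}f}\le\norm{g-h}^2+x\norm{B_*h}^2=x\ip g{Q(I+xQ)^{-1}g}.
\]
Summing over $v$ and applying \eqref{eq:diagonal} yields $D_{k+1}(x)\ge0$.

It remains to treat $j\in\{3,4\}$ and $x\ge1$. If $T$ is switching equivalent to $\TT_n$, then $D_j$ vanishes identically. Otherwise $\Delta_2\ge8n$, by Lemma~\ref{lem:diamonds} and \eqref{eq:delta2}. Put $\psi(x)=D_1(x)/x$. For $\mu\ge0$ and $x\ge1$, the function $x\mapsto\mu/(x(1+x\mu))$ has values in $[0,1]$ and derivative in $[-2,0]$. Hence $|\psi|\le n$ and $|\psi'|\le2n$ on $[1,\infty)$. From \eqref{eq:recursion} and $\Delta_1=0$,
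\[
xD_3(x)=\Delta_2+\psi(x),
\qquad
x^2D_4(x)=x\Delta_3-\Delta_2-\psi(x).
\]
The first identity gives $xD_3(x)\ge7n$. We already know that $D_4(1)\ge0$, so $\Delta_3=D_3(1)+D_4(1)\ge7n$. The second identity then shows that $x^2D_4(x)$ has derivative at least $5n$ on $[1,\infty)$. It is non-negative at $x=1$, and hence on the whole half-line.
\end{proof}

The resolvent comparison lets us descend from any even exponent to $p=4$.

\begin{corollary}\label{cor:descent}
For every $j\ge3$ we have $\Delta_{j-1}\le2n^{j-2}\Delta_j^{1/2}$.
\end{corollary}

\begin{proof}
Let $x>0$. By \eqref{eq:recursion} and Theorem~\ref{thm:resolvent}, $D_j(x)\le\Delta_j$. Also
\[
D_{j-1}(x)\le\frac1x\sum_i(\mu_i^*)^{j-2}\le\frac{n^{2j-4}}x,
\]
because $\sum_i\mu_i^*\le n^2$. Hence $\Delta_{j-1}=D_{j-1}(x)+xD_j(x)\le n^{2j-4}/x+x\Delta_j$. Take the infimum over $x$.
\end{proof}

\section{The rank-one update}\label{sec:rankone}

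We now pass from $B$ to $M=J+B=2A+I$. This matrix is entrywise non-negative, so its spectral radius $\rho$ is an eigenvalue with a non-negative unit eigenvector $u$. Since $\ip u{Bu}=0$,
\begin{equation}\label{eq:rho}
\rho=\ip u{Mu}=\ip{\one}u^2\le n.
\end{equation}

\begin{lemma}\label{lem:rankone}
Let $\lambda_1=\rho,\lambda_2,\ldots,\lambda_n$ be the eigenvalues of $M$. For every $p\ge2$,
\begin{align}
\sum_i|\lambda_i|^p&\le\rho^p+\bigl(\norm B_{S_p}+n-\rho\bigr)^p,\label{eq:first}\\
\sum_i|\lambda_i|^p&\le\rho^{p-2}(2n^2-n).\label{eq:second}
\end{align}
Furthermore, $\norm{Bu}^2=\rho(n-\rho)$.
\end{lemma}

\begin{proof}
We use Weyl's inequality, which states that the $p$th powers of the moduli of the eigenvalues of a square matrix $Y$ add up to at most $\norm Y_{S_p}^p$; see~\cite[Chapter~II]{Bhatia}.

In an orthonormal basis beginning with $u$, the matrix $M$ is block upper triangular. So $\lambda_2,\ldots,\lambda_n$ are the eigenvalues of the compression of $M$ to $u^\perp$. The compression of $B$ has Schatten norm at most $\norm B_{S_p}$. The compression of $J=\one\one^\top$ has rank at most one, and its norm is $\norm{\one}^2-\ip{\one}u^2=n-\rho$. Weyl's inequality and the triangle inequality give \eqref{eq:first}.

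For \eqref{eq:second}, use $|\lambda_i|\le\rho$ and $\sum_i|\lambda_i|^2\le\norm M_{S_2}^2=2n^2-n$. The last assertion follows from $Bu=\rho u-\ip{\one}u\one$ and \eqref{eq:rho}.
\end{proof}

We shall combine these bounds with two scalar facts. If $p\ge4$ and $0<\sigma<1$, then
\begin{align}
2r^{p-2}&<1+\sigma^p&&(0\le r\le\sigma),\label{eq:scalar1}\\
r^p+(\sigma+1-r)^p&<1+\sigma^p&&(\sigma<r<1).\label{eq:scalar2}
\end{align}
Indeed, $2\sigma^{p-2}\le2\sigma^{p/2}<1+\sigma^p$. The left-hand side of \eqref{eq:scalar2} is strictly convex in $r$ and equals $1+\sigma^p$ at both ends of the interval.

\section{Completion of the proof}\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:energy}]
Switching equivalent tournaments have the same $\cE_p$. By Lemma~\ref{lem:diamonds}, it therefore suffices to prove that $\cE_p(T)<\cE_p(\TT_n)$ when $\dia(T)>0$. For $2<p\le4$ this is Proposition~\ref{prop:low}.

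Since $\Delta_2>0$, Corollary~\ref{cor:descent} gives $\Delta_j>0$ for every $j\ge2$. This settles the even exponents. Now let $p/2=j+\beta$ with $j\ge2$ and $0<\beta<1$. From
\[
\mu^\beta=\frac{\sin\pi\beta}\pi\int_0^\infty\frac{\mu}{1+x\mu}\,x^{-\beta}\,dx
\]
we obtain
\[
\cE_p(\TT_n)-\cE_p(T)=\frac{\sin\pi\beta}\pi\int_0^\infty D_{j+1}(x)\,x^{-\beta}\,dx.
\]
The integrand is non-negative by Theorem~\ref{thm:resolvent}. It is positive near $0$, because $D_{j+1}(0)=\Delta_{j+1}>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adjacency}]
Put $r=\rho/n$ and $\sigma=\norm{B_*}_{S_p}/n$. Then $0<\sigma<1$, since $\norm{B_*}_{S_p}\le\norm{B_*}_{S_2}<n$. We must show that $n^{-p}\sum_i|\lambda_i|^p\le1+\sigma^p$.

If $r\le\sigma$, this holds strictly by \eqref{eq:second} and \eqref{eq:scalar1}. If $\sigma<r<1$, it holds strictly by \eqref{eq:first}, Theorem~\ref{thm:energy} and \eqref{eq:scalar2}.

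If $r=1$, then \eqref{eq:rho} forces $u=\one/\sqrt n$, and $B\one=0$ by Lemma~\ref{lem:rankone}. In this case $JB=BJ=0$, so $\sum_i|\lambda_i|^p=n^p+\cE_p(T)$. By Theorem~\ref{thm:energy}, the inequality holds, with equality exactly when $T$ is switching equivalent to $\TT_n$. Conversely, $B\one=0$ implies $r=1$. Lemma~\ref{lem:carousel} now identifies the equality case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
Let $\sigma>0$ be such that $\sigma^\ell$ is the right-hand side of \eqref{eq:limit} with $p=\ell$. Then $\sigma<1$, as $\sigma^\ell\le2\sum_k(2/((2k-1)\pi))^4=1/3$. The right-hand side of \eqref{eq:cl} is $1+\sigma^\ell$.

We have $\tr(J+B)^\ell\le\sum_i|\lambda_i|^\ell$. So \eqref{eq:trace}, Theorem~\ref{thm:adjacency} and \eqref{eq:limit} show that, uniformly in $T$,
\[
\ell\,2^\ell C_\ell(T)\le\bigl(1+\sigma^\ell+o(1)\bigr)n^\ell.
\]

Next we show that every sequence satisfying \eqref{eq:quasi} attains this bound. The first condition says that $\norm{B\one}=o(n^{3/2})$. In the expansion of $\tr(J+B)^\ell$, each word containing both letters can be rotated so that it begins with $JB$. Its trace is then at most $\norm{B\one}\,n^{\ell-2}\sqrt n=o(n^\ell)$ in absolute value, since $J$ and $B$ have operator norm at most $n$. Hence
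\[
\tr(J+B)^\ell=n^\ell+\tr B^\ell+o(n^\ell).
\]
For an $\ell$-set $S$, let $\tau(S)$ be the sum of $B_{v_1v_2}B_{v_2v_3}\cdots B_{v_\ell v_1}$ over all orderings $v_1,\ldots,v_\ell$ of $S$. Then $\tr B^\ell=\sum_S\tau(S)+O_\ell(n^{\ell-1})$. The number $\tau(S)$ depends only on the switching class of the tournament induced on $S$. All but at most $\dia(T_n)n^{\ell-4}=o(n^\ell)$ of the sets $S$ contain no diamond. For these sets, by Lemma~\ref{lem:diamonds}, $\tau(S)$ has the same value as in $\TT_n$. Thus
\[
\tr B^\ell=\tr B_*^\ell+o(n^\ell)=\cE_\ell(\TT_n)+o(n^\ell),
\]
where the last equality uses $4\mid\ell$. Together with \eqref{eq:trace} and \eqref{eq:limit}, this shows that the bound is attained.

By Lemmas~\ref{lem:diamonds} and~\ref{lem:carousel}, condition \eqref{eq:quasi} holds for $\Car_n$ when $n$ is odd. When $n$ is even, it holds for $\Car_{n+1}$ with one vertex deleted. This proves \eqref{eq:cl}.

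Finally, suppose that $T_n$ attains the bound. Take any subsequence along which $\rho/n\to r$ and $\norm B_{S_\ell}/n\to b$. Theorem~\ref{thm:energy} gives $b\le\sigma$, and Lemma~\ref{lem:rankone} gives
\[
1+\sigma^\ell\le\min\bigl\{2r^{\ell-2},\ r^\ell+(b+1-r)^\ell\bigr\}.
\]
By \eqref{eq:scalar1} and \eqref{eq:scalar2}, this forces $r=1$, and then $b=\sigma$. Therefore $\rho=n-o(n)$ and $\Delta_{\ell/2}=o(n^\ell)$ along the whole sequence.

The first of these estimates, with \eqref{eq:rho} and Lemma~\ref{lem:rankone}, gives $\norm{u-\one/\sqrt n}\to0$ and $\norm{Bu}=o(n)$. Hence $\norm{B\one}=o(n^{3/2})$. The second, with repeated use of Corollary~\ref{cor:descent}, gives $\Delta_2=o(n^4)$. By \eqref{eq:delta2}, $\dia(T_n)=o(n^4)$. So \eqref{eq:quasi} holds.
\end{proof}

\end{document}
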